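\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}

\begin{document}
\title[Automorphism groups of Kummer surfaces]{The automorphism groups of Kummer surfaces in characteristic two, without the Leech lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

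\begin{abstract}
We give an elementary proof of the theorems of Kond\=o and Mukai on the automorphism groups of Kummer surfaces in characteristic two, for Jacobians and for products of elliptic curves. In the principal case, that of an ordinary Jacobian, the theory of Conway and Borcherds is replaced by an inequality for $4\times4$ matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $A$ be an abelian surface and $X$ the minimal resolution of $A/\{\pm1\}$. Over the complex numbers, generators of $\Aut(X)$ were found by Kond\=o \cite{Ko} for a general Jacobian, and by Keum and Kond\=o \cite{KeKo} for several products of elliptic curves. Both papers follow Borcherds \cite{Bor}: one embeds $\NS(X)$ in the even unimodular lattice of signature $(1,25)$ and restricts Conway's fundamental domain \cite{Co}, whose faces are indexed by the Leech lattice. See \cite{Shim} for a recent application of this method to a closely related surface.

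In characteristic 2, Kond\=o and Mukai \cite{KM} used the same method for the five kinds of Kummer surfaces in Table \ref{table1}. Each carries a natural configuration $\Gamma$ of $(-2)$-curves, a finite set $\Delta$ of classes, and for each $\delta\in\Delta$ an inversion $\iota_\delta$ of an elliptic fibration. Let $G$ be the group generated by the $\iota_\delta$, and let $K$ be the group of automorphisms preserving $\Gamma$. Their main result is that
\[
\Aut(X)=G\rtimes K
\]
with $K$ as in the table, and that in case I the involution $\iota_\delta$ is independent of the fibration used to define it.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Case & $A$ & $\rho(X)$ & $|\Gamma|$ & $\Delta$ & $K$\\ \hline
I & $J(C)$, ordinary & 17 & 20 & $4(-1)+6(-1)+8(-\frac34)$ & $(\bfZ/2\bfZ)^3$\\ \hline
II & $J(C)$, $p$-rank 1 & 17 & 18 & $2(-1)$ & $(\bfZ/2\bfZ)^2$\\ \hline
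III & $E\times F$, ordinary, $E\nsim F$ & 18 & 20 & $2(-1)$ & $(\bfZ/2\bfZ)^3$\\ \hline
IV & $E\times E$, ordinary & 19 & 22 & $3(-1)+12(-\frac14)$ & $\frakS_4$\\ \hline
V & $E\times F$, $p$-rank 1 & 18 & 19 & empty & $\bfZ/2\bfZ\times SL_2(\bfF_3)$\\ \hline
\end{tabular}
\smallskip
\caption{The five cases. The symbol $n(a)$ stands for $n$ classes of square $a$.}\label{table1}
\end{table}

The purpose of this paper is to prove all five cases directly (Theorems \ref{MainI}, \ref{MainII} and \ref{MainProd}). We use neither the Leech lattice, nor the theorems of Conway and Borcherds, nor the miracle octad generator. We also do not need to know the lattice $\NS(X)$, only its rank. We start from the equations of the surfaces and the graphs $\Gamma$, in terms of which the theorems are stated. The other tools are basic facts on elliptic surfaces and reflection groups, and Egerv\'ary's duality theorem for the assignment problem.

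The method is as follows. If a class is negative on $\delta$, then $\iota_\delta$ lowers its degree. So the main point is that a class which is non-negative on $\Gamma\cup\Delta$ has non-negative square. In case I this says that a non-negative $4\times4$ matrix with row sums at most $\alpha$, column sums at most $\beta$ and largest diagonal sum $\alpha+\beta$ satisfies
\[
\textstyle\sum m_{ij}^2\le2\alpha\beta
\]
(Lemma \ref{inequality}). A parity argument then reduces every automorphism to a projective transformation of the Kummer quartic. We also prove that $G\cap K=1$. This requires an argument because fourteen of the eighteen involutions are not reflections. In the other four cases the main point is a short inspection of Dynkin diagrams.

Several ideas come from earlier work. The involutions are those of \cite{KM}, where this use of inversions is credited to Ujikawa. Reduction to a polyhedron inside the positive cone goes back to Vinberg \cite{V2}. We use it in the form given by Mukai and Ohashi \cite{MO}, for an Enriques quotient of a quartic with the same twenty curves as in case I. The $18$-dimensional space of \S\ref{sec3}, with its $48$ special vectors, is the one attached in \cite{KeKo} to a complex Kummer surface of product type; here it only supplies coordinates. When all row and column sums equal $\alpha=\beta$, the inequality above is due to Marcus and Ree \cite{MR}. The proof that $G\cap K=1$ is an instance of Newman's diamond lemma \cite{N}. The diagrams in \S\ref{sec4} are those of Vinberg \cite{V} and Vinberg--Kaplinskaja \cite{VK}, as is pointed out in \cite{KM}, and Lemma \ref{cone} follows Vinberg's criterion for finite volume. We give the verifications rather than quote these results.

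The plan is as follows. Section \ref{sec2} describes the surfaces, the inversions and the descent. Section \ref{sec3} settles case I. Section \ref{sec4} reduces the other cases to the calculation of $K$, which is done in Sections \ref{sec5} and \ref{sec6}.

\medskip
{\bf Notations and convention.}
The base field $k$ is algebraically closed of characteristic 2. As in \cite{KM}, $X$ is always \emph{Picard general}: its Picard number $\rho(X)=\rho(A)+16$ is the one in Table \ref{table1}. A \emph{$(-2)$-curve} is a non-singular rational curve, and we identify it with its class. Automorphisms act on $\NS(X)_\bfR$ by push-forward. We write $s_\delta$ for the reflection in $\delta^\perp$. A subdiagram always contains all edges between its vertices. For an elliptic curve $F$, we write $F[2]$ for the group of its $2$-torsion points and $\Aut_0(F)$ for the group of automorphisms fixing the origin. The symbol $E\nsim F$ means that $E$ and $F$ are not isogenous.

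\section{Preliminaries}\label{sec2}

\subsection{Kummer surfaces in characteristic 2}\label{surfaces}
The equations and singularities below are due to Laszlo--Pauly \cite{LP}, Duquesne \cite{Du} and Shioda \cite{Sh}; see also \cite{KK}. The dual graphs are obtained by resolving the singularities, and are drawn in \cite[\S\S3--6]{KM}.

In case I, the curve $C$ and the Kummer quartic $S$ are
\begin{gather}
y^2+y=a_1t+a_2t^{-1}+a_3(t+1)^{-1}\qquad(a_1a_2a_3\ne0),\label{curve}\\
a_1(t_1t_4+t_2t_3)^2+a_2(t_2t_4+t_1t_3)^2+a_3(t_3t_4+t_1t_2)^2+t_1t_2t_3t_4=0.\label{quarticI}
\end{gather}
The singular points of $S$ are the coordinate points $p_1,\dots,p_4$, of type $D_4$. The plane $t_i=0$ cuts out a double conic, the trope $T_i$. Let $E_j$ be the central exceptional curve over $p_j$, and let $E_{ij}$ $(i\neq j)$ be the exceptional curve joining $E_j$ to $T_i$. These twenty curves form $\Gamma$. The $T_i$ and $E_j$ are the corners of a cube, and the $E_{ij}$ are the midpoints of its edges.

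In case II the Kummer quartic $S$ is
\begin{equation}\label{quarticII}
b^2t_1^4+a^2t_1^2t_3^2+t_1^2t_3t_4+t_1t_2t_3^2+t_2^2t_4^2+t_3^4=0\qquad(b\ne0).
\end{equation}
It has singular points of type $D_8$ at $(0:1:0:0)$ and $(0:0:0:1)$, and tropes in the planes $t_1=0$ and $t_3=0$. The exceptional curves and tropes form $\Gamma$, a $16$-gon with a leg (one extra vertex) attached to each of two opposite vertices.

In cases III--V write $E$ as $y^2+y=p(s)$ and $F$ as $y^2+y=q(t)$, where $-1$ acts by $y\mapsto y+1$. Then $X$ is birational to
\begin{equation}\label{AS}
z^2+z=p(s)+q(t),
\end{equation}
and $s,t$ define two elliptic fibrations. In cases III and V, $\Gamma$ consists of the exceptional curves and the images of $E\times0$, $0\times F$ and their translates by $2$-torsion points. In case III it is a $16$-gon with a leg at every fourth vertex, and each of the two fibrations has two fibers $\tilde D_8$ in $\Gamma$. In case V we take $F$ supersingular. Then $\Gamma$ is a chain of $17$ vertices with legs at the third and the fifteenth, and the fibrations have the fibers $2\tilde E_8$ and $\tilde D_{16}$.

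In case IV we add to the curves of case III the images of the diagonal and of its translate. Then $\Gamma$ is a tetrahedron with corners $V_1,\dots,V_4$, whose edge $ij$ is subdivided as $V_i,N_{ij},M_{ij},N_{ji},V_j$, where $M_{ij}=M_{ji}$. The corners lie over the four $2$-torsion points, and the $M_{ij}$ are the images of the six elliptic curves.

\subsection{Inversions}\label{inversions}
An extended Dynkin diagram of $(-2)$-curves is the support of a fiber of a genus one fibration on $X$. For the facts on fibrations used here, see \cite{SS}.

\begin{lemma}\label{inversion}
Let $\delta\in\NS(X)_\bfQ$ have square $-1$, $-\frac34$ or $-\frac14$. Take a genus one fibration on $X$, two sections $O,O'$ (possibly equal), and a set $\Phi$ of components of fibers which includes a whole fiber. Assume:
\begin{enumerate}
\item $\Phi$ and $O$ span $\delta^\perp$, and $O'\cdot\delta=0$;
\item if a fiber lies partly but not wholly in $\Phi$, then one of its components meets two sections having different intersection numbers with $\delta$.
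\end{enumerate}
Then the fibration is elliptic, each fiber has at most one component outside $\Phi$, and the \emph{inversion} $\iota:P\mapsto O+O'-P$ sends $\delta$ to $-\delta$.
\end{lemma}

\begin{proof}
Let $f$ be the class of a fiber. In the negative definite space $f^\perp/\bfR f$, different fibers span orthogonal subspaces, and $\Phi$ spans the hyperplane orthogonal to $\delta$. Suppose that $R\cdot\delta\ne0$ for a component $R$ of a fiber. Projecting $R$ orthogonally to $\Phi$, we see that $\delta$ is a linear combination of the components of this fiber. By (2), the fiber has no component in $\Phi$. Hence $R$ is a rational multiple of $\delta$ modulo $f$, which is absurd because $-2/\delta^2$ is not a square.

Thus all components of fibers are orthogonal to $\delta$, and so lie in the span of $\Phi$. This gives the second assertion. As $\delta^2\neq 0$, no multiple of $\delta$ is supported on fibers. So $\delta$ defines a class of degree zero and infinite order on the generic fiber, which is therefore smooth. The involution $\iota$ negates this class. It also preserves $\delta^\perp$, the span of $O$, $O'$ and the components of fibers. Hence $\iota(\delta)=-\delta$.
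\end{proof}

The action of $\iota$ on a reducible fiber is determined by the formula $P\mapsto O+O'-P$ in the group of simple components. On a polygon it is the reflection interchanging the components met by $O$ and $O'$. If $O=O'$, it preserves every component of a fiber $\tilde A_1$, $\tilde D_{2n}$, $\tilde E_7$ or $\tilde E_8$.

\subsection{Descent}\label{descent}
Let $w$ be the sum of all curves of $\Gamma$ in cases I and IV, twice the $16$-gon plus the legs in cases II and III, and the sum of the two fibers $\tilde E_8$ and their section in case V. Then $w$ is nef, $w^2>0$, every curve of $\Gamma$ occurs in $w$ with positive coefficient, and $w$ is invariant under the symmetries of $\Gamma$. We call $w\cdot x$ the \emph{degree} of $x$.

We shall see that $\Gamma$ spans $\NS(X)_\bfR$. Each $\delta\in\Delta$ will have intersection number $1$ with some curves of $\Gamma$, which we say it \emph{meets}, and $0$ with the others. In particular $w\cdot\delta>0$. The symmetries of $\Gamma$ will permute $\Delta$, so that $K$ preserves the cone
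\[
\calC=\{x\in\NS(X)_\bfR : x\cdot r\ge0\text{ for all }r\in\Gamma\cup\Delta\}.
\]
In each case we shall verify the following two statements.
\begin{itemize}
\item[(A)] $x^2\ge0$ for all $x\in\calC$.
\item[(B)] $\iota_\delta(\delta)=-\delta$, and $\iota_\delta$ preserves the degree on $\delta^\perp$.
\end{itemize}
By (B), $\iota_\delta(x)$ and $s_\delta(x)$ have the same degree, which is smaller than that of $x$ if $x\cdot\delta<0$. A sequence of steps $x\mapsto\iota_\delta(x)$ with $x\cdot\delta<0$ is called a \emph{descent}.

\begin{lemma}\label{reduction}
Assume {\rm (A)} and {\rm (B)}. Every nef class in $\NS(X)$ descends to a class in $\calC$. Every $(-2)$-curve outside $\Gamma$ is negative on some $\delta\in\Delta$, and descends to a curve of $\Gamma$.
\end{lemma}

\begin{proof}
The degrees are non-negative integers, so every descent terminates. A nef class, or a $(-2)$-curve outside $\Gamma$, is non-negative on $\Gamma$. By (A), no $(-2)$-curve lies in $\calC$.
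\end{proof}

\section{The Kummer surface associated with an ordinary curve of genus 2}\label{sec3}

In this section $X$ is as in case I. We begin with the inequality. A \emph{diagonal sum} of a $4\times4$ matrix $(m_{ij})$ is a sum $\sum_im_{i\pi(i)}$ with $\pi\in\frakS_4$.

\begin{lemma}\label{inequality}
Let $(m_{ij})$ be a non-negative real $4\times4$ matrix with row sums at most $\alpha$, column sums at most $\beta$, and largest diagonal sum equal to $\alpha+\beta$. Then $\sum m_{ij}^2\le2\alpha\beta$.
\end{lemma}

\begin{proof}
We may assume $\alpha\ge\beta$. A \emph{cover} is a system of numbers $u_i,v_j\ge0$ with $m_{ij}\le u_i+v_j$ for all $i,j$. Put $U=\sum u_i$ and $V=\sum v_j$. Egerv\'ary's theorem \cite[Theorem 17.1]{Sch} says that the minimum of $U+V$ over all covers is the largest diagonal sum. Among the covers with $U+V=\alpha+\beta$, choose one with $U$ minimal, and put $\eps=U-\beta$. Then
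\[
\textstyle\sum m_{ij}^2\le\sum m_{ij}(u_i+v_j)\le\alpha U+\beta V=2\alpha\beta+\eps(\alpha-\beta).
\]
So we may assume $\eps>0$.

\emph{Step 1.} Let $I=\{i:u_i>0\}$ and $S_i=\{j:m_{ij}=u_i+v_j\}$. For every non-empty $I'\subset I$, the union of the $S_i$ $(i\in I')$ has more than $|I'|$ elements. Otherwise we could lower $u$ slightly on $I'$ and raise $v$ by the same amount on this union, decreasing $U$ without increasing $U+V$. Moreover no column belongs to all the $S_i$ $(i\in I)$, since its sum would be at least $U>\beta$. Hence $|I|$ is $2$ or $3$.

If $|I|=2$, the two sets $S_i$ are disjoint pairs. The corresponding four entries have sum $2U+V>\alpha+2\beta$. But this sum is at most $2\alpha$ and at most $4\beta$, a contradiction.

Thus $|I|=3$. We can number the rows and columns so that
\[
u_4=0,\qquad S_1\supset\{1,2\},\qquad S_2\supset\{2,3\},\qquad S_3\supset\{3,4\}.
\]
Indeed, if two of the three sets are disjoint, they are pairs and the third meets both. Otherwise the sets meet pairwise in three different columns, and the fourth column belongs to one of them, which we call $S_1$.

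\emph{Step 2.} Put $u'=u-\eps(1,1,1,0)$ and $v'=v-\eps(1,0,0,1)$, so that $\sum u_i'=\beta-2\eps$ and $\sum v_j'=\alpha-3\eps$. We claim that $u',v'\ge0$ and that, for some $t\in[0,1]$,
\begin{equation}\label{newcover}
m_{ij}\le u_i'+v_j'+\eps n_{ij},\qquad
(n_{ij})=\begin{pmatrix}2&1&0&0\\0&1&1&0\\0&0&1&2\\t&0&0&1-t\end{pmatrix}.
\end{equation}
Equality holds for the six entries $m_{ii},m_{i,i+1}$ $(i\le3)$. Substitute these into the bounds for column 2, row 3 and column 1, in this order, using each result in the next. Since $v_2'=v_2\ge0$, we obtain
\[
m_{32}+2v_2'\le u_3',\qquad
m_{31}+u_3'\le v_1'+v_2'-u_3'\le v_1',\qquad
m_{21}+m_{41}\le u_2'+u_3'-v_1'\le u_2'.
\]
Symmetrically, column 3, row 1 and column 4 give
\[
m_{13}+2v_3'\le u_1',\qquad m_{14}+u_1'\le v_4',\qquad m_{24}+m_{44}\le u_2'.
\]
Also $m_{42}\le v_2'$ and $m_{43}\le v_3'$, because $u_4=0$. This proves $u',v'\ge0$, and \eqref{newcover} except for $m_{41}$ and $m_{44}$. For these we have $m_{41}\le v_1'+\eps$ and $m_{44}\le v_4'+\eps$, while the bound for row 2 gives
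\[
m_{41}+m_{44}\le2u_2'\le v_1'+v_4'+\eps.
\]
So $t=\max\{0,(m_{41}-v_1')/\eps\}$ is as required.

\emph{Step 3.} We have $\sum m_{ij}n_{ij}\le2\alpha+3\beta$. For $t=1$ this follows by writing the sum as
\[
(m_{33}+m_{34})+(m_{11}+m_{41})+(m_{12}+m_{22})+(m_{11}+m_{23}+m_{34}).
\]
The case $t=0$ is symmetric, and the sum is affine in $t$. Multiplying \eqref{newcover} by $m_{ij}$ and summing, we get
\[
\textstyle\sum m_{ij}^2\le\alpha(\beta-2\eps)+\beta(\alpha-3\eps)+\eps(2\alpha+3\beta)=2\alpha\beta.\qedhere
\]
\end{proof}

Next we introduce coordinates. Let $\mathbf V$ be the space of triples $x=(\alpha,\beta,(m_{ij}))$ of two real numbers and a real $4\times4$ matrix, with the form
\[
x\cdot x'=\tfrac12\Bigl(\alpha\beta'+\alpha'\beta-\sum m_{ij}m'_{ij}\Bigr).
\]
With $e_{ij}$ the matrix units, $1\le i,j\le4$ and $\pi\in\frakS_4$, put
\[
\textstyle T_i=(0,1,\sum_je_{ij}),\quad E_j=(1,0,\sum_ie_{ij}),\quad E_{ij}=(0,0,-2e_{ij}),\quad D_\pi=(1,1,\sum_ie_{i\pi(i)}).
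\]
Then
\begin{equation}\label{pairings}
\begin{aligned}
2x\cdot T_i&=\textstyle\alpha-\sum_jm_{ij},&\qquad 2x\cdot E_j&=\textstyle\beta-\sum_im_{ij},\\
x\cdot E_{ij}&=m_{ij},& 2x\cdot D_\pi&=\textstyle\alpha+\beta-\sum_im_{i\pi(i)}.
\end{aligned}
\end{equation}
The vectors $T_i,E_j,E_{ij}$ $(i\ne j)$ have the same intersection numbers as the curves of the same names. They span the hyperplane $D_1^\perp$, which is non-degenerate of dimension $17=\rho(X)$. Hence $\Gamma$ spans $\NS(X)_\bfR$, and we may identify
\[
\NS(X)_\bfR=D_1^\perp=\{x\in\mathbf V:\ m_{11}+m_{22}+m_{33}+m_{44}=\alpha+\beta\}.
\]
The set $\Delta$ consists of the $4+6+8$ classes
\[
b_i=E_{ii}+D_1,\qquad c_\tau=D_\tau\ \ (\tau\text{ a transposition}),\qquad d_\gamma=D_\gamma+\tfrac12D_1\ \ (\gamma\text{ a $3$-cycle}),
\]
of squares $-1,-1,-\frac34$. The class $b_i$ meets $T_i,E_i$, the class $c_{(ij)}$ meets $E_{ij},E_{ji}$, and $d_{(ijk)}$ meets $E_{ij},E_{jk},E_{ki}$. So these are the classes of types $(b)$, $(c)$, $(d)$ in \cite[\S3]{KM}.

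Let $\calM\subset\mathbf V$ be the additive monoid generated by the $48$ vectors $T_i$, $E_j$, $E_{ij}$, $2D_\pi$. By \eqref{pairings}, each $\delta\in\Delta$ takes integral values on $\calM\cap D_1^\perp$.

\begin{lemma}\label{AI}
Every $x\in\calC$ is non-negative on $\calM$, and {\rm (A)} holds.
\end{lemma}

\begin{proof}
As $x\cdot D_1=0$, the definition of $\calC$ makes $x$ non-negative on all generators of $\calM$, except perhaps the $D_\pi$ where $\pi$ has no fixed point. Such a diagonal is disjoint from the main one, whose sum is $\alpha+\beta$, and the sum of all entries is at most $\min\{4\alpha,4\beta\}\le2(\alpha+\beta)$. So $x\cdot D_\pi\ge0$ as well. Now $x^2\ge0$ is Lemma \ref{inequality}.
\end{proof}

We define $\iota_\delta$ by Lemma \ref{inversion}, using the following data or any of their images under the symmetries of $\Gamma$. These are the fibrations of \cite[\S3]{KM}.
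\begin{itemize}
\item For $b_1$, the set $\Phi$ consists of the two diagrams $\tilde D_6$ with middle vertices $E_{34}$ and $E_{43}$, and the curves $E_{12},E_{21}$. We take $O=O'=E_2$.
\item For $c_{(12)}$, it consists of the octagons through $T_1,E_3,T_2,E_4$ and $E_1,T_3,E_2,T_4$. We take $O=O'=E_{34}$.
\item For $d_{(123)}$, it consists of the $12$-gon through $T_1,E_3,T_4,E_2,T_3,E_4$ and the chain $E_1,E_{21},T_2$. We take $O=E_{41}$ and $O'=E_{24}$.
\end{itemize}
Condition (1) of the lemma is a count of ranks. For (2), note in the first case that $E_{12}$ meets the sections $T_1,E_2$ and $E_{21}$ meets $E_1,T_2$, and in the last case that $E_1$ meets the sections $E_{31},E_{41}$. The reducible fibers are therefore $2\tilde D_6+2\tilde A_1$, $2\tilde A_7$ and $\tilde A_{11}+\tilde A_3$.

To describe the action, we attach to $\delta$ a vector $\hat\delta$ and an isometry $\theta_\delta$ of $\mathbf V$.
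\begin{itemize}
\item For $\delta=b_i$, put $\hat\delta=\delta$ and $\theta_\delta=1$.
\item For $\delta=c_\tau$, put $\hat\delta=\delta$ and $\theta_\delta=\tau$, acting on rows and columns simultaneously.
\item For $\delta=d_\gamma$, put $\hat\delta=D_\gamma+D_1$. Let $\theta_\delta$ interchange $\alpha,\beta$ and send $e_{ij}$ to $e_{\gamma(j),\gamma^{-1}(i)}$. It interchanges $E_j$ with $T_{\gamma(j)}$, and $D_1$ with $D_\gamma$.
\end{itemize}
In all cases $\theta_\delta(\calM)=\calM$, $2\hat\delta\in\calM$, and $x\cdot\hat\delta=x\cdot\delta$ for $x\in\NS(X)_\bfR$.

\begin{lemma}\label{action}
Statement {\rm (B)} holds, and for $x\in\NS(X)_\bfR$ we have
\begin{equation}\label{formula}
\iota_\delta(x)=\theta_\delta(x)+2(x\cdot\delta)\,\hat\delta.
\end{equation}
\end{lemma}

\begin{proof}
Both sides send $\delta$ to $-\delta$. By the rules at the end of \S\ref{inversions}, $\iota_\delta$ and $\theta_\delta$ agree on $\Phi\cup\{O,O'\}$, which spans $\delta^\perp$. They permute this set, sending corners of the cube to corners and midpoints to midpoints. So they preserve the degree on it.
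\end{proof}

Let $H$ be the class of a plane section of $S$. It is orthogonal to the exceptional curves and $H\cdot T_i=2$. Hence $H=(6,2,2\sum e_{ii})$, which lies in $\calC$. The equation \eqref{quarticI} is invariant under the Klein four-group $K_0$ of permutations of the coordinates, and under the Cremona involution $\sigma:(t_i)\mapsto(1/t_i)$, which commutes with $K_0$. These preserve $X\setminus\bigcup\Gamma=S\cap\{t_1t_2t_3t_4\ne0\}$, and so they belong to $K$.

\begin{lemma}\label{linear}
The stabilizer of $H$ in $\Aut(X)$ is $K_0$. In particular $\Aut(X)$ acts faithfully on $\NS(X)$.
\end{lemma}

\begin{proof}
First, the $a_i$ are distinct. If two of them were equal, then one of the involutions $t\mapsto1/t$, $t+1$, $t/(t+1)$ would change the right side of \eqref{curve} by a constant. It would lift to a non-hyperelliptic involution of $C$. The quotient would be an elliptic curve, contrary to $\rho(J(C))=1$.

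An automorphism fixing $H$ is a projective transformation of $S$. It permutes the $p_i$, so it is monomial, and modulo $K_0$ it fixes $p_4$. In \eqref{quarticI}, multiply the coefficients of $t_i^2t_4^2$ and $t_j^2t_k^2$, where $\{i,j,k\}=\{1,2,3\}$, and divide by the square of the coefficient of $t_1t_2t_3t_4$. The result, $a_i^2$, is unchanged by scaling the coordinates. Hence the transformation is diagonal. It multiplies all $t_i^2t_j^2$ by the same factor, so in characteristic 2 it is the identity. Finally, $K_0$ acts faithfully on $\Gamma$.
\end{proof}

\begin{lemma}\label{curves}
Every $(-2)$-curve belongs to $\calM$. If $x\in\calC$ is positive on $\Delta$, then every $(-2)$-curve orthogonal to $x$ belongs to $\Gamma$.
\end{lemma}

\begin{proof}
We use induction on the degree. Let $R\notin\Gamma$ be a $(-2)$-curve, and choose $\delta$ with $R\cdot\delta<0$ by Lemma \ref{reduction}. Then $R'=\iota_\delta(R)$ lies in $\calM$, so $n=R'\cdot\delta$ is a positive integer. By \eqref{formula}, $R=\theta_\delta(R')+2n\hat\delta\in\calM$. By Lemma \ref{AI}, $x\cdot R\ge2n\,x\cdot\delta>0$.
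\end{proof}

\begin{lemma}\label{parity}
We have $g(H)\cdot\delta\ne0$ for all $g\in\Aut(X)$ and $\delta\in\Delta$.
\end{lemma}

\begin{proof}
Write $g^{-1}(\delta)=(\alpha,\beta,(m_{ij}))$, and suppose that its intersection number $2\beta$ with $H$ vanishes. Then $0<\sum m_{ij}^2=-2\delta^2\le2$. By Lemma \ref{curves}, $\delta$ is integral on $g(\Gamma)$, so $g^{-1}(\delta)$ is integral on $\Gamma$. By \eqref{pairings}, the $m_{ij}$ with $i\ne j$ are integers and the column sums are even integers. So the matrix is integral, and it has exactly two non-zero entries, equal to $\pm1$ and lying in one column. Thus two row sums are odd and two are even. But by \eqref{pairings} all row sums are congruent to $\alpha$ modulo $2$.
\end{proof}

\begin{lemma}\label{split}
$G\cap K=1$.
\end{lemma}

\begin{proof}
Let $x$ be nef, and negative on two different classes $\delta,\delta'\in\Delta$. We first show that the two steps $\iota_\delta,\iota_{\delta'}$ can be continued to descents from $x$ having the same product in $G$. By Lemma \ref{linear}, identities in $G$ can be checked with \eqref{formula}.

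No positive combination of $\delta,\delta'$ is effective or lies in the closed positive cone. Since $\delta,\delta'$ have positive degree, this gives $\delta\cdot\delta'<\sqrt{\delta^2\delta'^2}$. For distinct members of $\Delta$ we have
\[
\begin{array}{lll}
b_i\cdot b_j=1,& b_i\cdot c_\tau=0\text{ or }1,& b_i\cdot d_\gamma=\frac12\text{ or }\frac32,\\[2pt]
d_\gamma\cdot d_{\gamma'}\ge\frac34,\quad& c_\tau\cdot d_\gamma=0\text{ or }1,\quad& c_\tau\cdot c_{\tau'}=\frac12\text{ or }1.
\end{array}
\]
The smaller value occurs when $\tau$ or $\gamma$ moves $i$, when the support of $\tau$ lies in that of $\gamma$, and when $\tau,\tau'$ do not commute, respectively. If $\gamma$ moves $i$, then $b_i+2d_\gamma=\iota_{d_\gamma}(E_{\gamma(i),\gamma^2(i)})$ is effective. So only two cases remain.

(i) \emph{$\delta'=c=c_\tau$ and $\delta\cdot c=0$.} By \eqref{formula}, $\iota_\delta(c)=c$, so $\iota_\delta$ commutes with $s_c$. Also $\iota_c=\tau s_c$ and $\tau\iota_\delta\tau=\iota_{\tau(\delta)}$ on $\NS(X)_\bfR$. Hence
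\begin{equation}\label{square}
\iota_c\,\iota_\delta=\iota_{\tau(\delta)}\,\iota_c.
\end{equation}
Both sides are descents from $x$, since $\iota_\delta(x)\cdot c=x\cdot c$ and $\iota_c(x)\cdot\tau(\delta)=x\cdot\delta$.

(ii) \emph{$\delta=c_{12}$ and $\delta'=c_{13}$, up to renumbering.} Here we write $c_{ij}$ for $c_{(ij)}$ and $\iota_{ij}$ for its involution. Then
\begin{equation}\label{hexagon}
\iota_{13}\,\iota_{23}\,\iota_{12}=\iota_{12}\,\iota_{23}\,\iota_{13},
\end{equation}
because each side acts as the reflection in $c_{12}+c_{13}$ followed by $(23)$. The left side is a descent from $x$, since $\iota_{12}(x)\cdot c_{23}=x\cdot(c_{12}+c_{13})$ and $\iota_{23}\iota_{12}(x)\cdot c_{13}=x\cdot c_{13}$. So is the right side, by symmetry.

By induction on the degree it follows that, for $x$ in the orbit $G\cdot H$, all descents from $x$ into $\calC$ have the same product $g_x\in G$. By Lemma \ref{parity}, one of $x\mapsto\iota_\delta(x)$ and $\iota_\delta(x)\mapsto x$ is a step of descent, so $g_{\iota_\delta(x)}=g_x\iota_\delta$. As $g_H=1$, we get $g_{h(H)}=h^{-1}$ for all $h\in G$. If $h$ is also in $K$, then $h(H)\in\calC$, and hence $h=1$.
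\end{proof}

\begin{theorem}\label{MainI}
Let $X$ be the Kummer surface of an ordinary curve of genus $2$, and assume it is Picard general. Let $G$ be generated by the eighteen involutions $\iota_\delta$.
\begin{enumerate}
\item $\Aut(X)=G\rtimes K$, where $K=K_0\times\la\sigma\ra\cong(\bfZ/2\bfZ)^3$, and $G$ is infinite.
\item Each $\iota_\delta$ depends only on $\delta$, and not on the chosen fibration and sections.
\end{enumerate}
\end{theorem}

\begin{proof}
Formula \eqref{formula} involves only $\delta$, so (2) follows from Lemma \ref{linear}. Consequently $K$ normalizes $G$.

The graph $\Gamma$ has just two subdiagrams of type $4D_4$, centered at the $E_j$ and at the $T_i$. An automorphism preserving the first one fixes $H$, and so lies in $K_0$. Hence $\sigma$ interchanges the two, and $K=K_0\times\la\sigma\ra$.

Let $g\in\Aut(X)$. After multiplying $g$ on the left by an element of $G$, we have $g(H)\in\calC$ (Lemma \ref{reduction}). By Lemmas \ref{parity} and \ref{curves}, $g$ sends the sixteen exceptional curves into $\Gamma$, hence onto one of the two subdiagrams. So $g$ or $\sigma g$ lies in $K_0$. Thus $\Aut(X)=GK$, and the product is semi-direct by Lemma \ref{split}. Finally, $s_{b_1}s_{b_2}$ has infinite order since $b_1\cdot b_2=1$.
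\end{proof}

\begin{remark}
The proof of Lemma \ref{split} uses no relations other than $\iota_\delta^2=1$, \eqref{square} and \eqref{hexagon}. It therefore applies to the abstract group which they define, and shows that they give a presentation of $G$.
\end{remark}

\section{Reflections on the remaining Kummer surfaces}\label{sec4}

In this section $X$ is as in one of the cases II--V. The graph $\Gamma$ contains $\tilde A_{15}$, $\tilde D_{16}$, $\tilde A_{11}+\tilde E_6$ or $\tilde D_{16}$ respectively. This subdiagram and an adjacent vertex span $\NS(X)_\bfR$. The classes in $\Delta$, and the data $\Phi$ and $O=O'$ for Lemma \ref{inversion}, are as follows. We write $[Z]$ for the fiber supported on an extended Dynkin diagram $Z$.

\begin{itemize}
\item[II.] Let $N$ be one of the two vertices of the $16$-gon midway between the branch vertices, with neighbors $N',N''$. Take the $\tilde D_{12}$ avoiding $N$. Then $\delta=\frac12([\tilde D_{12}]-N'-N'')-N$ meets only $N$. Here $\Phi=2\tilde E_7$, and $O$ is the vertex opposite to $N$.
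\item[III.] Let $L,L'$ be opposite legs, and take an $\tilde E_7$ containing one of the other legs. Then $\delta=\frac12([\tilde E_7]-L-L')$ meets only $L,L'$. Here $\Phi$ is the $16$-gon, and $O$ is one of the other legs.
\item[IV.] Let $\{i,j,k,l\}=\{1,2,3,4\}$, and take the $16$-gon avoiding the edges $ij,kl$. Then $\delta_{ij|kl}=\frac12([\tilde A_{15}]-M_{ij}-M_{kl})$ meets only $M_{ij},M_{kl}$. The other twenty curves form the graph of case III. In it we take $\Phi=2\tilde D_8$ and a section $O$.

Next, removing $N_{ij},M_{jk},N_{lk}$ from $\Gamma$ leaves the graph of case V. In it we take $\Phi=2\tilde E_8$ and $O=M_{il}$. The class $\delta_{ijkl}=\delta_{lkji}=\frac12([\tilde E_8]-\delta_{il|jk})$ meets only the three removed curves.
\item[V.] The set $\Delta$ is empty.
\end{itemize}
The squares are as in Table \ref{table1}. In cases II and III, the two members of $\Delta$ have intersection number $1$.

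By \S\ref{inversions}, $\iota_\delta$ acts as $s_\delta$ in cases II and IV. In case III it acts as $\theta_\delta s_\delta$, where $\theta_\delta$ is the mirror symmetry of $\Gamma$ fixing $O$. The two symmetries $\theta_\delta$ commute with each other and fix both members of $\Delta$. In particular (B) holds in all cases.

\begin{lemma}\label{cone}
Statement {\rm (A)} holds in cases {\rm II--V}.
\end{lemma}

\begin{proof}
The degree is positive on $\calC\setminus\{0\}$, and the closed positive cone is convex. So we may assume that $x$ spans an extremal ray of $\calC$. Then $\Pi=\{r\in\Gamma\cup\Delta:x\cdot r=0\}$ spans $x^\perp$. Suppose $x^2<0$, so that $x^\perp$ is indefinite.

In cases II, III and V, the set $\Pi$ contains one of the following \emph{affine diagrams}:
\begin{itemize}
\item an extended Dynkin diagram in $\Gamma$;
\item $\tilde A_1=\{\delta,\delta'\}$, or $\tilde C_2=\{L,\delta,L'\}$ where $\delta$ meets $L,L'$;
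\item a diagram $\tilde B_n$ $(n\ge3)$, that is, a chain starting at some $\delta$ and ending in a fork, with $n+1$ vertices in all.
\end{itemize}
Indeed, otherwise each connected component of $\Pi$ would be of type $A$, $D$, $E$ or a chain starting at some $\delta$, and so negative definite.

In case IV, if $x\cdot\delta_{ijkl}=0$ then $x$ lies in the cone $\calC$ of case V. If $x\cdot\delta_{ij|kl}=0$ then $x$ lies in the cone of case III, whose set $\Delta$ is $\{M_{ij}+\delta_{ij|kl},\,M_{kl}+\delta_{ij|kl}\}$. Statement (A) depends only on the intersection numbers. So, treating this case last, we may assume $\Pi\subset\Gamma$, and then $\Pi$ contains an extended Dynkin diagram.

In every case, the diagram so obtained is a component of a union of mutually orthogonal affine diagrams of total rank $\rho(X)-2$. The rank of an affine diagram is its number of vertices minus one. To check this, list the cycles, the paths between two branch vertices (type $\tilde D$), the triples of arms at a branch vertex (type $\tilde E$), and the paths from a $\delta$ to a fork (type $\tilde B$). In each instance adjoin all members of $\Gamma\cup\Delta$ orthogonal to the diagram. Up to symmetry the result is
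\[
\begin{array}{rl}
\text{II}:&\tilde A_{15},\ \ \tilde D_{12}+\tilde B_3,\ \ 2\tilde E_7+\tilde A_1,\ \ \tilde E_8+\tilde B_7,\ \ \tilde B_{15};\\[2pt]
\text{III}:&\tilde A_{15}+\tilde A_1,\ \ 2\tilde D_8,\ \ \tilde D_{12}+\tilde B_4,\ \ \tilde D_{16},\ \ 2\tilde E_7+\tilde C_2,\ \ \tilde E_8+\tilde B_8,\ \ 2\tilde E_8,\ \ \tilde B_{16};\\[2pt]
\text{V}:&\tilde D_{16},\ \ 2\tilde E_8;
\end{array}
\]
and Table \ref{table2} in case IV. There a pair in braces is an $\tilde A_1$, with isotropic vector $\delta+\delta'$ or $\delta+2\delta'$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Diagram in $\Gamma$ & Orthogonal diagrams\\ \hline
$\tilde A_{11}$ through $V_1,V_2,V_3$ & $\tilde E_6$ at $V_4$ (and conversely)\\ \hline
$\tilde A_{15}$ through $V_1,V_2,V_3,V_4$ & $\tilde C_2$ on $M_{13},\delta_{13|24},M_{24}$\\ \hline
$\tilde D_8$ along $V_1,V_2$ & $\tilde D_8$ along $V_3,V_4$; $\{\delta_{13|24},\delta_{14|23}\}$\\ \hline
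$\tilde D_{12}$ along $V_1,V_2,V_3$ & $\tilde B_5$ from $\delta_{13|24}$ to a fork at $V_4$\\ \hline
$\tilde D_{16}$ along $V_1,V_2,V_3,V_4$ & $\{\delta_{13|24},\delta_{3142}\}$\\ \hline
$\tilde E_7$ at $V_1$, ends $N_{14},N_{21},N_{31}$ & $\tilde E_7$ at $V_4$; $\tilde B_3$ from $\delta_{14|23}$ to a fork at $M_{23}$\\ \hline
$\tilde E_8$ at $V_1$, ends $N_{12},M_{13},N_{42}$ & $\tilde B_9$ from $\delta_{12|34}$ through $V_3$ to a fork at $V_2$\\ \hline
$\tilde E_8$ at $V_1$, ends $N_{12},M_{13},N_{43}$ & $\tilde E_8$ at $V_2$; $\{\delta_{12|34},\delta_{3124}\}$\\ \hline
\end{tabular}
\smallskip
\caption{Extended Dynkin diagrams in the tetrahedron}\label{table2}
\end{table}

Each affine diagram has an isotropic combination with positive coefficients. Let $f$ be this vector for the diagram in $\Pi$, so that $x\cdot f=0$. By the Hodge index theorem, the isotropic vectors of the other components are proportional to $f$. Since $x\in\calC$, it is therefore orthogonal to every vertex of the union. These vertices span $f^\perp$. Hence $x$ is proportional to $f$, contrary to $x^2<0$.
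\end{proof}

The next lemma plays the role of Lemmas \ref{curves} and \ref{parity}.

\begin{lemma}\label{sign}
Let $\eta^2<0$, and suppose that $s_\eta$ permutes the $(-2)$-curves. Then, for every $g\in\Aut(X)$, the class $\eta$ does not take both signs on $g(\Gamma)$.
\end{lemma}

\begin{proof}
Scale $\eta$ so that $\eta^2=-2$. For $(-2)$-curves $R,R'$ we have
\[
s_\eta(R)\cdot R'=R\cdot R'+(R\cdot\eta)(R'\cdot\eta).
\]
Taking $R'=R$, we see that $R\cdot\eta\ne0$ implies $(R\cdot\eta)^2\ge2$. Suppose that $R,R'\in g(\Gamma)$ and $R\cdot\eta>0>R'\cdot\eta$. Then $s_\eta(R)\cdot R'\le1-2<0$, so $s_\eta(R)=R'$. Thus there is only one such pair, and $\eta$ is proportional to $R-R'$. Every other curve of $g(\Gamma)$ is then orthogonal to $R-R'$. But none of our graphs has a symmetry moving just two vertices.
\end{proof}

\begin{proposition}\label{reflective}
In cases {\rm II--V} we have $\Aut(X)=GK$. The product is semi-direct in case {\rm III}. It is also semi-direct in cases {\rm II} and {\rm IV}, provided that $K$ acts faithfully on $\Gamma$.
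\end{proposition}

\begin{proof}
Each $s_\delta$ permutes the $(-2)$-curves. This needs proof only in case III. There $\theta_\delta$ commutes with the action of $G$, so it preserves $G\cdot\Gamma$, which is the set of all $(-2)$-curves by Lemma \ref{reduction}.

Let $g\in\Aut(X)$. After multiplying $g$ on the left by an element of $G$, we have $g(w)\in\calC$. As $g(w)$ is a positive combination of all curves of $g(\Gamma)$, Lemma \ref{sign} shows that every $\delta\in\Delta$ is non-negative on $g(\Gamma)$. By Lemma \ref{reduction}, $g(\Gamma)\subset\Gamma$. Thus $\Aut(X)=GK$.

Let $W$ be the group generated by the $s_\delta$. It preserves the lattice spanned by the $(-2)$-curves, so it is a discrete reflection group of hyperbolic space. In such a group the stabilizer of a point is generated by reflections \cite[Chap.~5, \S1]{VS}. By Lemma \ref{sign}, no reflection in $W$ fixes $w$. Hence the stabilizer of $w$ in $W$ is trivial.

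In cases II and IV the proviso makes the action of $\Aut(X)$ on $\NS(X)$ faithful, and $G$ is identified with $W$. So $K$ normalizes $G$, and $G\cap K=1$ because $K$ fixes $w$.

In case III, a word in $\iota_\delta,\iota_{\delta'}$ moves $w$ in the same way as the corresponding word in $s_\delta,s_{\delta'}$. Since $\delta\cdot\delta'=1$, the group $W$ is the free product of $\la s_\delta\ra$ and $\la s_{\delta'}\ra$. So a word fixing $w$ is trivial, and $G\cap K=1$. The inversion with respect to a leg preserves the opposite leg, so opposite legs define the same inversion. Hence $K$ permutes $\iota_\delta,\iota_{\delta'}$ by conjugation.
\end{proof}

\section{The Kummer surface associated with a curve of genus 2 and $p$-rank 1}\label{sec5}

The quartic \eqref{quarticII} is invariant under the two involutions
\[
\sigma:(t_i)\mapsto(t_1t_3^2:t_2t_3^2:bt_1^2t_3:bt_1^2t_4),\qquad
\varphi:(t_i)\mapsto(t_3:t_4:bt_1:bt_2).
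\]
They preserve $X\setminus\bigcup\Gamma=S\cap\{t_1t_3\ne0\}$, and so they belong to $K$.

\begin{theorem}\label{MainII}
In case {\rm II}, $\Aut(X)=G\rtimes\la\sigma,\varphi\ra\cong G\rtimes(\bfZ/2\bfZ)^2$, where $G$ is generated by the two involutions $\iota_\delta$.
\end{theorem}

\begin{proof}
The symmetry group of $\Gamma$ is $(\bfZ/2\bfZ)^2$. By Proposition \ref{reflective}, it suffices to show that an automorphism acting trivially on $\Gamma$ is the identity. Such an automorphism is a projective transformation of $S$ preserving each singular point and each trope. So it has the form
\[
(t_i)\mapsto(\lambda_1t_1:\lambda_2t_2+l:\lambda_3t_3:\lambda_4t_4+l'),
\]
with $l,l'$ linear forms in $t_1,t_3$. Comparing the terms of \eqref{quarticII} divisible by $t_4^2$ or by $t_2^2$, we get $l=l'=0$. Then $\lambda_1^4=\lambda_3^4=\lambda_1^2\lambda_3\lambda_4=\lambda_1\lambda_2\lambda_3^2$, so all $\lambda_i$ are equal.
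\end{proof}

\section{Kummer surfaces associated with the product of two elliptic curves}\label{sec6}

In this section $E$ is ordinary, so that $E[2]\cong\bfZ/2\bfZ$ and $\Aut_0(E)=\{\pm1\}$. If $F$ is supersingular, then $F[2]=0$ and $\Aut_0(F)\cong SL_2(\bfF_3)$. The translations by $2$-torsion points and the automorphisms of the second factor induce a subgroup
\[
K_1=E[2]\times F[2]\times\Aut_0(F)\subset\Aut(X).
\]

\begin{lemma}\label{product}
An automorphism of $X$ preserving each of the fibrations $s,t$ belongs to $K_1$. If an automorphism interchanges them, then $E\cong F$.
\end{lemma}

\begin{proof}
An automorphism $g$ of the first kind induces a map $(s,t)\mapsto(\lambda(s),\mu(t))$ of $\bfP^1\times\bfP^1$ which lifts to \eqref{AS}. By Artin--Schreier theory,
\[
p(\lambda(s))+p(s)+q(\mu(t))+q(t)=h^2+h\qquad\text{for some }h\in k(s,t).
\]
Giving $t$ a general constant value, we see that $\lambda$ lifts to an automorphism of the curve $E$ commuting with $-1$, that is, to an element of $E[2]\times\Aut_0(E)$. Similarly $\mu$ lifts to $F$. The product of the lifts induces $g$ up to the involution $z\mapsto z+1$, which is induced by $(1,-1)$. So $g\in K_1$.

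If $g$ induces $(s,t)\mapsto(\lambda(t),\mu(s))$, the same specialization shows that $q(\mu(s))$ and $p(s)$ define the same double cover of the line. So $E\cong F$.
\end{proof}

\begin{theorem}\label{MainProd}
Let $X$ be the Kummer surface of $E\times F$, with $E$ ordinary.
\begin{enumerate}
\item If $F$ is ordinary and not isogenous to $E$, then $\Aut(X)=G\rtimes K_1\cong G\rtimes(\bfZ/2\bfZ)^3$, where $G$ is generated by the two involutions $\iota_\delta$.
\item If $F=E$ and $\rho(X)=19$, then $\Aut(X)\cong G\rtimes\frakS_4$, where $G$ is generated by the $3+12$ involutions $\iota_\delta$.
\item If $F$ is supersingular, then $\Aut(X)=K_1\cong\bfZ/2\bfZ\times SL_2(\bfF_3)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We determine $K$ and apply Proposition \ref{reflective}. In (1) and (3) clearly $K_1\subset K$. In (1), the only subdiagrams $\tilde D_8$ of $\Gamma$ are the four fibers of $s$ and $t$. In (3), the only subdiagrams $\tilde E_8$ and $\tilde D_{16}$ are the fibers of $s$ and $t$. So $K$ preserves the pair of fibrations, and $K=K_1$ by Lemma \ref{product}. In (3) we have $G=1$.

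In (2), the symmetry group of $\Gamma$ is the group $\frakS_4$ of permutations of the corners. All of it is induced by the translations and by the subgroup $\frakS_3\subset GL_2(\bfZ)/\{\pm1\}$ which permutes $E\times0$, $0\times E$ and the diagonal. An automorphism acting trivially on $\Gamma$ lies in $K_1$ and fixes the corner over the origin. So it is induced by $(1,\pm1)$. Since $(1,-1)$ moves the image of the diagonal, it is the identity. Thus $K\cong\frakS_4$ acts faithfully on $\Gamma$.
\end{proof}

\begin{remark}
In (2), the map $(1,-1)$ induces the inversion of the fibration $s$, which has fibers $2\tilde D_8$. So the three involutions attached to the $\delta_{ij|kl}$ are its conjugates under $\frakS_4$. This is how they are presented in \cite[\S5]{KM}.
\end{remark}

\end{document}
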